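\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\TW}{\mathrm{TW}_{\mathrm{GUE}}}
\newcommand{\FG}{F_{\mathrm{GUE}}}

\title[Universality of directed polymers by comparison]{A short proof of universality for directed polymers in the intermediate disorder regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ransford proved that the free energy of a directed polymer of length $2n$, with general i.i.d.\ disorder and inverse temperature $n^{-\alpha}$, has Tracy--Widom GUE fluctuations when $1/5<\alpha<1/4$. We give a short proof, valid for $2/11<\alpha<1/4$, and correct a constant in the centring. An algebraic identity traps the polymer between two log-gamma polymers with nearby parameters. No estimate on random walks or on the polymer measure is needed.
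\end{abstract}

\maketitle

\section{Introduction}

The directed polymer, which goes back to Huse and Henley \cite{HH}, is a model of a random path attracted to the favourable sites of a random medium. Let $\xi_x$, $x\in\mathbb Z_{\ge0}^2$, be independent copies of a random variable $\xi$. The \emph{partition function} at \emph{inverse temperature} $\beta>0$ is
\[
Z_{n,\beta}=\sum_{\pi}\prod_{x\in\pi}e^{\beta\xi_x},
\]
where $\pi$ runs over the up-right lattice paths from $(0,0)$ to $(n,n)$. Each such path has $2n+1$ sites. For fixed $\beta$ and light-tailed $\xi$, the \emph{free energy} $\log Z_{n,\beta}$ is expected to have Tracy--Widom GUE fluctuations on the scale $n^{1/3}$. A limit theorem of this kind is known for Sepp\"al\"ainen's exactly solvable log-gamma polymer \cite{Sep,BCR,KQ}.

In the \emph{intermediate disorder regime} of Alberts, Khanin and Quastel \cite{AKQ}, one lets $\beta$ tend to zero with $n$. For $\beta=n^{-\alpha}$ with $0<\alpha<1/4$, the Tracy--Widom law should persist on the scale $(\beta^4n)^{1/3}$. Krishnan and Quastel \cite{KQ} proved this for the log-gamma polymer, and for weights that match sufficiently many of its moments. Ransford \cite{Ran} deduced from their log-gamma theorem the case of general i.i.d.\ disorder, for $1/5<\alpha<1/4$. His proof bounds the error in a Lindeberg replacement by the number of triple intersections of polymer paths. This number is controlled through a decomposition into strips, high moments of local partition functions, and intersection estimates for random walk bridges.

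In this paper we start from the same log-gamma theorem and replace the rest of the argument by a monotonicity property. Exchanging the weights one at a time is Lindeberg's method, as used in \cite{KQ,Ran}. Stochastic orders have also been applied to polymers before. Nguyen \cite{Ngu} compared the lattice model with a tree model in the Laplace transform order, and different temperatures in the convex order. Junk \cite{Jun} compared polymers built on different random walks. Reading off the limit law of a free energy from a transform of the partition function is standard for solvable models; see \cite{BCR}. What we add is that the Stieltjes transform orders a general weight against log-gamma weights of almost the same variance, closely enough to determine the fluctuations.

\section{Main results}

Throughout, $\sigma^2\in(0,\infty)$ is the variance of $\xi$, $\psi(\beta)=\E e^{\beta\xi}$, and
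\[
\beta=n^{-\alpha},\qquad s_n=(4\sigma^4\beta^4n)^{1/3},\qquad
a_n=2n\Big(\log\psi(\beta)+\log2-\frac{\sigma^4\beta^4}{6}\Big).
\]
We write $\FG$ for the distribution function of $\TW$.

\begin{theo}\label{main}
Let $\alpha\in(2/11,1/4)$, and suppose that $\E e^{c|\xi|}<\infty$ for some $c>0$. Then
\begin{equation}\label{TW}
\frac{\log Z_{n,\beta}-a_n}{s_n}\xrightarrow{d}\TW.
\end{equation}
\end{theo}

For $\alpha>1/5$ this is the main result, Theorem 2.1, of \cite{Ran}. Two points in its wording need comment. (All references to \cite{Ran} are to the arXiv version.)

\begin{remark}
The centring in \cite{Ran} has $\sigma^4\beta^4/3$ in place of $\sigma^4\beta^4/6$. This is an arithmetic slip in subtracting two expansions, which we redo in \eqref{sixth}. The two centrings cannot both be right, because $n\beta^4/s_n\to\infty$. The value $1/6$ agrees with Nakashima's high temperature asymptotics for the free energy \cite{Nak}.
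\end{remark}

\begin{remark}
The moment hypothesis is written in \cite{Ran} as $\E e^{c\xi}<\infty$, while the proof in Section 7 there uses an exponential bound on both tails, as in Theorem \ref{main}. Some restriction on the lower tail is in fact necessary. Our method identifies it exactly.
\end{remark}

\begin{theo}\label{onesided}
Let $\alpha\in(2/11,1/4)$, and suppose only that $\xi$ has finite positive variance and that $\E e^{c\xi}<\infty$ for some $c>0$. Then \eqref{TW} holds if and only if
\begin{equation}\label{cond}
n\beta^2\,\E\min\big(|\beta\xi|^2,|\beta\xi|^3\big)=o(s_n).
\end{equation}
\end{theo}

Condition \eqref{cond} holds whenever $\E|\xi|^3<\infty$. It fails if $\P(\xi<-r)=(r\log r)^{-2}$ for large $r$, since the expectation is then at least $\beta^2/(\log\beta)^2$.

Theorem \ref{main} rests on a comparison principle, which we state for general multiplicative weights.

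\begin{defi}
A \emph{weight} is a positive random variable $\omega$ with $\E\omega=1$. For $t\in[0,1]$ we put
\[
D_t(\omega)=\E\,\frac{(\omega-1)^2}{1-t+t\omega},
\]
so that $D_0(\omega)$ is the variance. We write $Z_n(\omega)=\sum_\pi\prod_{x\in\pi}\omega_x$, where the $\omega_x$ are independent copies of $\omega$.
\end{defi}

\begin{theo}\label{comp}
Let $\omega$ and $\omega'$ be weights with $D_t(\omega)\le D_t(\omega')$ for all $t\in[0,1]$. Let $L$ be independent of all the weights, with the logistic law $\P(L\le y)=1/(1+e^{-y})$. Then for every $n$ and every $y\in\mathbb R$,
\[
\P(\log Z_n(\omega)+L\le y)\le\P(\log Z_n(\omega')+L\le y).
\]
\end{theo}

Sections \ref{sec:comp} and \ref{sec:TW} contain the whole proof of Theorem \ref{main}. Section \ref{sec:tail} is needed only for Theorem \ref{onesided}.

\section{Ideas behind the proof}

In the usual Lindeberg method, one matches two moments and shows that the third order errors have a small sum. For a polymer this requires knowing how likely the path is to visit each site. We deliberately leave the variances unmatched. If the second order term always outweighs the higher ones, then every replacement moves the expectation in the same direction, and its size is irrelevant.

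With the test function $z\mapsto1/(u+z)$, all terms of order two and higher combine into the single quantity $D_t$. A weight that fluctuates on the scale $\beta$ has $D_t=D_0+O(\beta^3)$. Hence our polymer lies between two log-gamma polymers whose weights have variances $\sigma^2\beta^2+O(\beta^3)$. The centrings of these two polymers differ by $O(n\beta^5)$, and
\begin{equation}\label{range}
n\beta^5/s_n=(4\sigma^4)^{-1/3}\,n^{(2-11\alpha)/3}\longrightarrow0\qquad\text{for }\alpha>2/11.
\end{equation}
The variable $L$ disappears in the limit, because $s_n\to\infty$ for $\alpha<1/4$.

\section{Proof of Theorem \ref{comp}}\label{sec:comp}

Put $u=e^y$. For any positive random variable $Z$ independent of $L$,
\[
\P(\log Z+L\le y)=\E\,\frac{u}{u+Z}.
\]
Take the families $(\omega_x)$ and $(\omega'_x)$ independent, and replace $\omega_x$ by $\omega_x'$ at the sites of $\{0,\dots,n\}^2$, one at a time. It suffices to show that no replacement decreases $\E[u/(u+Z)]$, where $Z$ is the current partition function.

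Fix $x$ and condition on the weights at all other sites. A path visits $x$ at most once, so $Z=V+\omega_xW$ with constants $V,W\ge0$. With $t=W/(u+V+W)\in[0,1)$ we have
\[
u+Z=(u+V+W)\big(1+t(\omega_x-1)\big).
\]
The identity $\frac1{1+z}=1-z+\frac{z^2}{1+z}$ and $\E\omega_x=1$ now give
\[
\E\,\frac{u}{u+V+\omega_xW}=\frac{u}{u+V+W}\,\big(1+t^2D_t(\omega)\big).
\]
The same formula holds for $\omega'$, with the same $V$, $W$ and $t$. Since $D_t(\omega)\le D_t(\omega')$, the theorem follows. \qed

\section{Tracy--Widom fluctuations}\label{sec:TW}

For $\theta>2$, let $X$ have the Gamma density $r^{\theta-1}e^{-r}/\Gamma(\theta)$ on $(0,\infty)$. The \emph{log-gamma weight} is $\omega^\theta=(\theta-1)/X$, which has mean one. Let $\Psi=\Gamma'/\Gamma$. The only result on polymers that we quote is the following, which is also the starting point of \cite{Ran}.

\begin{theo}[{Krishnan and Quastel \cite[Theorem 2.1]{KQ}}]\label{KQ}
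Let $\widetilde Z_{N,\theta}=\sum_\pi\prod_{x\in\pi}X_x^{-1}$, where $\pi$ runs over the up-right paths from $(1,1)$ to $(N,N)$ and the $X_x$ are independent copies of $X$. If $\theta=\theta_N\to\infty$ and $-N\Psi''(\theta/2)\to\infty$, then
\[
\frac{\log\widetilde Z_{N,\theta}+2N\Psi(\theta/2)}{(-N\Psi''(\theta/2))^{1/3}}\xrightarrow{d}\TW.
\]
\end{theo}

We first put this in our normalization. The variable $Z_n(\omega^\theta)$ has the law of $(\theta-1)^{2n+1}\widetilde Z_{n+1,\theta}$. As $r\to\infty$, we have $\Psi(r)=\log r-\frac1{2r}-\frac1{12r^2}+O(r^{-4})$ and $-\Psi''(r)\sim r^{-2}$. Therefore
\begin{equation}\label{sixth}
\begin{split}
\log(\theta-1)-\Psi(\theta/2)
&=\Big(\log\theta-\frac1\theta-\frac1{2\theta^2}\Big)-\Big(\log\frac\theta2-\frac1\theta-\frac1{3\theta^2}\Big)+O(\theta^{-3})\\
&=\log2-\frac1{6\theta^2}+O(\theta^{-3}).
\end{split}
\end{equation}
Suppose that $1/7<\alpha<1/4$ and $1/\theta\sim\sigma^2\beta^2$. With $N=n+1$, the denominator in Theorem \ref{KQ} is then asymptotic to $s_n$, and both $\log\theta$ and $n\theta^{-3}$ are $o(s_n)$. We obtain
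\begin{equation}\label{LG}
\frac{\log Z_n(\omega^\theta)-2n\big(\log2-\frac1{6\theta^2}\big)}{s_n}\xrightarrow{d}\TW.
\end{equation}

Next we estimate $D_t$ for the two kinds of weight.

\begin{lem}\label{Dt}
\begin{enumerate}
\item For all $\theta>2$ and $t\in[0,1]$,
\[
\frac1{\theta+1}\le D_t(\omega^\theta)\le\frac1{\theta-2}.
\]
\item Suppose that $\E e^{c|\xi|}<\infty$, and let $\omega=e^{\beta\xi}/\psi(\beta)$. There is a constant $K$ such that, for all small $\beta$ and all $t\in[0,1]$,
\[
|D_t(\omega)-\sigma^2\beta^2|\le K\beta^3.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\omega=\omega^\theta$. The moments of the Gamma law give
\[
D_0=\E\omega^2-1=\frac1{\theta-2},\qquad D_1=\E\omega^{-1}-1=\frac1{\theta-1}.
\]
Since $D_t$ is convex in $t$, the upper bound follows. For the lower bound, let $Y=\theta-1-X=(\theta-1)(\omega-1)/\omega$. Then
\[
\E[Y(\omega-1)]=(\theta-1)D_1=1,\qquad \E[Y^2\omega]=(\theta-1)^2D_1=\theta-1,\qquad \E Y^2=\theta+1.
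\]
By the Cauchy--Schwarz inequality, $1\le D_t\,\E[Y^2(1-t+t\omega)]\le(\theta+1)D_t$.

(2) The function $\log\psi$ is smooth near $0$, with value $0$ and second derivative $\sigma^2$ at $0$. Hence
\[
D_0=\exp\big(\log\psi(2\beta)-2\log\psi(\beta)\big)-1=\sigma^2\beta^2+O(\beta^3).
\]
Moreover, $\eta=\log\omega$ satisfies $|\eta|\le\beta(|\xi|+C)$ for a constant $C$. Since $1/(1-t+t\omega)$ lies between $1$ and $1/\omega$, and $|e^\eta-1|\le|\eta|e^{|\eta|}$,
\[
|D_t-D_0|\le\E\,\frac{|\omega-1|^3}{\omega}\le\E\big[|\eta|^3e^{4|\eta|}\big]=O(\beta^3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\omega=e^{\beta\xi}/\psi(\beta)$ and $b_n=2n(\log2-\sigma^4\beta^4/6)$. Then
\begin{equation}\label{shift}
\log Z_{n,\beta}-a_n=\log Z_n(\omega)-b_n+\log\psi(\beta),
\end{equation}
and the last term tends to zero. For large $n$, define $\theta_1$ and $\theta_2$ by
\[
\frac1{\theta_1-2}=\sigma^2\beta^2-K\beta^3,\qquad\frac1{\theta_2+1}=\sigma^2\beta^2+K\beta^3.
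\]
Lemma \ref{Dt} gives $D_t(\omega^{\theta_1})\le D_t(\omega)\le D_t(\omega^{\theta_2})$ for all $t$. Fix $r\in\mathbb R$ and put $y=b_n+rs_n$. By Theorem \ref{comp},
\[
\P(\log Z_n(\omega^{\theta_1})+L\le y)\le\P(\log Z_n(\omega)+L\le y)\le\P(\log Z_n(\omega^{\theta_2})+L\le y).
\]
For $i=1,2$ we have $\theta_i^{-2}=\sigma^4\beta^4+O(\beta^5)$, so by \eqref{range} the centring in \eqref{LG} is $b_n+o(s_n)$. As $L/s_n\to0$, both outer probabilities converge to $\FG(r)$, and hence so does the middle one. Discarding $L/s_n$ once more and using \eqref{shift}, we obtain \eqref{TW}.
\end{proof}

\section{Weights with a heavy lower tail}\label{sec:tail}

We now prove Theorem \ref{onesided}. Under its hypotheses $D_1(\omega)$ may be infinite, so we repeat the comparison with a Cauchy variable in place of the logistic one. Let $\lambda\ge2$, and let $L$ have density $g(y)=\lambda/(\pi(\lambda^2+y^2))$ and distribution function $G$. The function $\gamma=g'/g$ satisfies $|\gamma|\le1/\lambda\le1/2$. Put $m(h)=\min(h^2,|h|^3)$, and for a weight $\omega$ define
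\[
H_t(\omega)=\int_0^12r\,D_{rt}(\omega)\,dr,\qquad\rho(\omega)=\E\big[|\omega-1|^3+m(\log\omega)\big].
\]
In particular, $H_0(\omega)$ is the variance. The constant $C$ may change from line to line.

\begin{lem}\label{cauchy}
If $\rho(\omega)<\infty$, then for all $t\in(0,1]$ and $y\in\mathbb R$,
\begin{equation}\label{expand}
\E\,G\big(y-\log(1-t+t\omega)\big)=G(y)+\frac{t^2g(y)}2\Big[H_t(\omega)+\gamma(y)H_0(\omega)+O\big(\rho(\omega)/\lambda\big)\Big],
\end{equation}
where the implied constant is absolute.
\end{lem}

\begin{proof}
We claim that for all real $y$ and $h$,
\begin{equation}\label{taylor}
\big|G(y-h)-G(y)+hg(y)-\tfrac12h^2g'(y)\big|\le Cg(y)m(h)/\lambda.
\end{equation}
By scaling and $m(h/\lambda)\le m(h)/\lambda^2$, it is enough to check this with $\lambda=1$. For $|h|\le1$ it is Taylor's theorem, since $|g''|\le Cg(y)$ on $[y-1,y+1]$. For $|h|>1$ it suffices that $|G(y-h)-G(y)|\le Cg(y)h^2$. If $|y|\le2|h|$, this holds because $g(y)h^2\ge1/(5\pi)$. Otherwise it holds because $g\le4g(y)$ between $y-h$ and $y$.

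Now put $z=t(\omega-1)$ and $h=\log(1+z)$. From $z-h=\int_0^1\frac{rz^2}{1+rz}\,dr$ we get $-\E h=t^2H_t(\omega)/2$. We also have
\[
m(h)+|h^2-z^2|\le Ct^2\big(|\omega-1|^3+m(\log\omega)\big).
\]
Indeed, if $z\ge-1/2$, the left side is at most $C|z|^3$. If $z<-1/2$, then $t>1/2$ and $1/2<|z|\le|h|\le|\log\omega|$, which again gives the bound. Taking expectations in \eqref{taylor} and using $|g'|\le g/\lambda$ proves \eqref{expand}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onesided}]
Let $\omega=e^\eta=e^{\beta\xi}/\psi(\beta)$ and $\varepsilon=\E\,m(\eta)$. Since $\psi$ is $C^2$ on $[0,c/2]$, we have $\log\psi(\beta)=\beta\E\xi+O(\beta^2)$. It follows that
\[
\E\eta^2=\sigma^2\beta^2+O(\beta^4),\qquad\E\big[\eta_+^3e^{3\eta_+}\big]=O(\beta^3),\qquad\varepsilon=o(\beta^2),
\]
the last by dominated convergence. By \eqref{range} and the inequality $m(a+b)\le8(m(a)+m(b))$, condition \eqref{cond} is equivalent to $n\beta^2\varepsilon=o(s_n)$.

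\emph{The weight $\omega$.} The number $H_t(\omega)$ is the expectation of
\[
\int_0^1\frac{2r(\omega-1)^2}{1+rt(\omega-1)}\,dr.
\]
This integral is monotone in $t$, so it lies between $(e^\eta-1)^2$ and $2(e^\eta-1-\eta)$. Let $f(\eta)$ be either of these two functions. For $\eta>0$ we have $|f(\eta)-\eta^2|\le C\eta^3e^{3\eta}$. For $\eta<0$, the ratio $(\eta^2-f(\eta))/m(\eta)$ is continuous and positive, with finite positive limits at $0$ and $-\infty$. Hence there is a $\kappa>0$ such that, for all $t\in[0,1]$,
\begin{equation}\label{Ht}
-C(\varepsilon+\beta^3)\le H_t(\omega)-\sigma^2\beta^2\le-2\kappa\varepsilon+C\beta^3.
\end{equation}
Also $\rho(\omega)\le2\varepsilon+C\beta^3$, because $|e^\eta-1|^3\le m(\eta)$ for $\eta<0$.

\emph{The log-gamma weight.} Let $1/\theta=\sigma^2\beta^2-\delta$, with $|\delta|\le\sigma^2\beta^2/2$. Lemma \ref{Dt}(1) gives $H_t(\omega^\theta)=\sigma^2\beta^2-\delta+O(\beta^4)$. Both $|\omega^\theta-1|$ and $|\log\omega^\theta|$ are at most
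\[
|\theta-1-X|\big(X^{-1}+(\theta-1)^{-1}\big).
\]
Since $\E(\theta-1-X)^6=O(\theta^3)$ and $\E X^{-6}=O(\theta^{-6})$, the Cauchy--Schwarz inequality gives $\rho(\omega^\theta)=O(\beta^3)$.

\emph{Comparison.} Let $\Delta(t,y)$ be the square bracket in \eqref{expand} for $\omega$, minus the one for $\omega^\theta$. Uniformly in $t$, $y$, $\delta$ and $\lambda$,
\[
\Delta(t,y)=H_t(\omega)-\sigma^2\beta^2+(1+\gamma(y))\delta+O(\varepsilon/\lambda+\beta^3).
\]
Fix $\lambda$ to be a large constant. By \eqref{Ht}, there is a $K$ independent of $\delta$ such that
\begin{equation}\label{sign}
-K(\varepsilon+\beta^3)\le\Delta(t,y)-(1+\gamma(y))\delta\le-\kappa\varepsilon+K\beta^3.
\end{equation}
Replace the weights one at a time as in Section \ref{sec:comp}, now using $\P(\log Z+L\le y)=\E\,G(y-\log Z)$ and
\[
\log Z=\log(V+W)+\log(1-t+t\omega_x),\qquad t=\frac{W}{V+W}.
\]
If $\Delta\le0$ for all $t$ and $y$, this gives
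\begin{equation}\label{order}
\P(\log Z_n(\omega)+L\le y)\le\P(\log Z_n(\omega^\theta)+L\le y)\qquad\text{for all }y.
\end{equation}
If $\Delta\ge0$ for all $t$ and $y$, it gives the reverse inequality. Finally, when $\delta=o(\beta^2)$, the centring in \eqref{LG} equals
\begin{equation}\label{centre}
b_n+\big(\tfrac23+o(1)\big)\sigma^2n\beta^2\delta.
\end{equation}

Suppose that $n\beta^2\varepsilon=o(s_n)$. By \eqref{sign}, the choice $\delta=2K(\varepsilon+\beta^3)$ makes $\Delta\ge0$, and the choice $\delta=-2K\beta^3$ makes $\Delta\le0$. In both cases \eqref{centre} is $b_n+o(s_n)$, so \eqref{TW} follows as in the proof of Theorem \ref{main}.

Suppose instead that $n\beta^2\varepsilon/s_n$ is bounded away from zero along a subsequence. Along it, $\beta^3=o(\varepsilon)$ by \eqref{range}. For large $n$, the choice $\delta=\kappa\varepsilon/3$ then makes $\Delta\le0$, and \eqref{centre} is at least $b_n+c's_n$ for some $c'>0$. By \eqref{order} and \eqref{LG}, along this subsequence and for every $r$,
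\[
\limsup_n\P(\log Z_n(\omega)+L\le b_n+rs_n)\le\FG(r-c').
\]
The right side is smaller than $\FG(r)$ for some $r$. By \eqref{shift}, the convergence \eqref{TW} fails.
\end{proof}

\end{document}
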